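\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}

\title{Testing for Explosiveness with High-Frequency Volatility under Leverage and Jumps: Sharp Sampling Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boswijk, Yu and Zu show that the supremum Dickey--Fuller statistic of a devolatized price series has its classical null limit. They assume no leverage effect, finitely many jumps, and $nh\to0$, where $n$ is the time span and $h$ the sampling interval. We construct a real-time pseudo-sample that gives the same limit under arbitrary leverage and under jumps of infinite activity. We also find the exact sampling condition for this problem, $n(hL_n^2)^q\to0$, where $q$ measures the scarcity of small jumps. Here $L_n=1$ without leverage. With leverage, $L_n=\sqrt{\log(1/h)}$ if sudden large volatility moves are infrequent, and $L_n=(n/h)^{1/6}$ if only a lower bound and a fourth moment are assumed. Under this condition and mild continuity of volatility, the test has the local power of its infeasible counterpart. When the condition fails, no method has these properties uniformly over the model class. The origination of an explosive regime is dated consistently without assuming bounded volatility.
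\end{abstract}

\noindent Keywords: Explosiveness; Leverage effect; Stochastic volatility; Jump activity; Impossibility theorem.

\section{Introduction}

The recursive right-tailed Dickey--Fuller test of Phillips, Wu and Yu (2011, PWY) is a standard tool for detecting asset price bubbles. Its critical values presuppose stable volatility. Boswijk, Yu and Zu (2024, BYZ) use high-frequency data to lift this restriction. They remove jumps by the truncation method of Mancini (2009), divide each daily return by its realized volatility, and cumulate the ratios. Their Theorems 1 and 2 state that this pseudo-sample converges to Brownian motion and that its PWY statistic has the classical limit.

The argument requires volatility to be independent of the Brownian motion that drives the price. This excludes the leverage effect, and BYZ leave its treatment open. They also require compound Poisson jumps and $nh\to0$, so that there are far fewer days than observations per day.

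In this paper we determine how far these restrictions can be relaxed. A new construction is needed, because under leverage the pseudo-sample of BYZ can grow linearly under the null. We standardize each high-frequency return by a scale computed from earlier returns, and update the scale so that the squared standardized returns telescope. Predictability preserves the martingale property under leverage. Telescoping fixes the quadratic variation, even when volatility is too irregular to be estimated.

Table \ref{tab} gives the resulting sampling conditions. Each is sufficient for our test (Theorems \ref{t1}--\ref{t3}) and necessary for any method that is to have the same properties uniformly over the model class (Theorem \ref{t4}). The second row covers the Heston and rough volatility models with leverage, as detailed in Remark \ref{ex}. There leverage costs only a logarithm. The third row is the volatility assumption of BYZ with independence deleted and nothing added. It shows that $nh\to0$ is then insufficient, however the pseudo-sample is built.

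\begin{table}[h]
\centering
\caption{Sharp sampling conditions, with $\ell=\log(1/h)$.}\label{tab}
\small
\begin{tabular}{lccc}
\toprule
 & Jump activity & Finite & Jump-size distribution\\
 & $r\in(0,1)$ & activity & Lipschitz at zero\\
\midrule
No leverage & $nh^{1-r}\to0$ & $nh\to0$ & $nh^2\to0$\\
Leverage, few sudden moves & $n(h\ell)^{1-r}\to0$ & $nh\ell\to0$ & $nh^2\ell^2\to0$\\
Leverage, fourth moment only & $n^{4-r}h^{2-2r}\to0$ & $n^2h\to0$ & $n^5h^4\to0$\\
\bottomrule
\end{tabular}
\end{table}

Our work is connected with four lines of research. First, discrete-time bubble tests handle changing volatility by the bootstrap (Harvey et al., 2016), by kernel devolatization (Harvey et al., 2024, following Beare, 2018), or by time transformation (Kurozumi et al., 2020). Sarkar and Wells (2026) allow persistent stochastic volatility with a stable average. These papers do not address the separation of jumps from a diffusion. Second, Andersen et al.\ (2007) point out that leverage invalidates the normality of returns divided by realized volatility. Local standardization of high-frequency returns is used by Todorov and Tauchen (2014) and Andersen et al.\ (2025). Third, our scale recursion is a clipped score-driven filter (Creal et al., 2013; Harvey, 2013). Its telescoping property is analogous to the one that Gibbs and Cand\`es (2021) use for prediction intervals. Fourth, Gloter et al.\ (2018) give activity-dependent sampling conditions that suffice for jump-filtered drift estimation in ergodic diffusions, and Jacod and Rei\ss\ (2014) derive lower bounds by letting small jumps imitate volatility. In our lower bounds small jumps imitate a drift, and leverage conceals them.

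Section 2 presents the model and the pseudo-sample. Section 3 studies the test, and Section 4 proves that the sampling conditions are sharp. Section 5 treats date-stamping and Section 6 concludes. Lemmas and proofs are in the two appendices. We write $\Rightarrow$ for weak convergence, $a^+=\max(a,0)$, and $B$ for a standard Brownian motion on $[0,1]$.

\section{The Model, Sampling Scheme, and Pseudo-sample Construction}

\subsection{The Model and Assumptions}

On a filtered space satisfying the usual conditions, the log price is
\begin{equation}\label{model}
z_t=y_t+J_t,\qquad \dd y_t=\kappa_ty_t\,\dd t+\sigma_t\,\dd W_t,\qquad \kappa_t=\kappa\one\{t>i_1\}.
\end{equation}
Here $y_0$ is fixed, $W$ is an $(\mathcal F_t)$-Brownian motion, and $J_t=\sum_{s\le t}\Delta J_s$ is adapted and of finite variation. The integer $i_1$ satisfies $i_1/n\to\tau_1\in(0,1)$. The null hypothesis is $\kappa=0$.

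We take the low-frequency interval, called a day, as the unit of time. The data are $z_{kh}$, $0\le k\le N$, where $M=1/h$ is an integer and $N=nM$. Let $I_k=((k-1)h,kh]$, let $\Delta_k$ denote the increment over $I_k$, and put $r_k=\Delta_kz$ and $\ell=\log(1/h)$. The processes may depend on $n$, but the constants in the assumptions may not. Our limit theorems therefore hold along arbitrary sequences of models.

\begin{description}
\item[B1] $\sigma_t=\theta_te^{U_t}$, where $\theta\ge1$ is progressively measurable and $U$ is adapted and c\`adl\`ag. With $o_k=\sup_{t\in I_k}|U_t-U_{(k-1)h}|$ and $\omega_k=(\ell^2o_k-1)^+$,
\[
\int_0^n\theta_t^4\,\dd t=O_p(n),\quad U_0=O_p(1),\quad \sup_{t\le n}|U_t|=O_p(n),\quad \sum_{k=1}^N\omega_k=o_p(\sqrt N).
\]
In addition, one of the following cases holds.
\begin{itemize}
\item[I.] The paths of $\theta$ and $U$ are $\mathcal F_0$-measurable (no leverage). Set $L_n=1$.
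\item[II.] $\theta$ is bounded by a constant. Set $L_n=\sqrt\ell$.
\item[III.] $U\equiv\log c_0$ for a constant $c_0\in(0,1]$. Set $L_n=N^{1/6}$.
\end{itemize}
\item[B2] For some $q\in(0,3]$ the following holds. If $q\le1$,
\[
\sum_{t\le n:\ \Delta J_t\ne0}\big(|\Delta J_t|e^{-U_{t-}}\wedge1\big)^{1-q}=O_p(n).
\]
If $q>1$, then $\int_0^n\sigma_t^2\dd t=O_p(n)$ and $J$ is an $(\mathcal F_t)$-compound Poisson process whose L\'evy measure satisfies $\nu([-b,b])\le C(b^{q-1}\wedge1)$ for all $b>0$.
\item[B3] $n\to\infty$ and $\beta_n:=n(hL_n^2)^q\to0$.
\end{description}

Cases II and III place no restriction on the dependence between $\sigma$ and $W$. The columns of Table \ref{tab} correspond to $q=1-r$, $q=1$ and $q=2$. For $q=1$, B2 says only that there are $O_p(n)$ jumps. Their times and sizes are arbitrary.

\begin{remark}
BYZ assume that $\sigma$ is continuous, strictly positive and independent of $W$, with bounded fourth moments. Their Lemma 3 uses positivity as a uniform lower bound, and their Lemma 2 uses continuity of the jump-size distribution at zero in its Lipschitz form. Read in this way, with $\sigma$, $W$ and $J$ independent, their model falls under case I with constant $U$ and $q=2$. Assumption B3 then weakens $nh\to0$ to $nh^2\to0$. Under $nh\to0$ we may take $q=1$, so no condition on jump sizes is needed.
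\end{remark}

\begin{remark}\label{ex}
Case II contains every progressively measurable volatility lying between two positive constants. It also contains the usual unbounded stationary models, with $\theta=1$ and $U=\log\sigma$. Indeed, B3 gives $\sqrt N\le h^{-(q+1)/2}$, so it suffices that $E\omega_k\le C\ell^Ch^p$ for some $p>(q+1)/2$.

For fractional Ornstein--Uhlenbeck log volatility with any Hurst index $\mathbb H$, this follows from $Eo_k^a\le C_ah^{a\mathbb H}$ with $a$ large. In the Heston model $\dd\sigma^2=a(b-\sigma^2)\dd t+c\sigma\,\dd W'$, the drift of $U$ is $O(1+\sigma^{-2})$ and its diffusion coefficient is $O(\sigma^{-1})$. Also $E\sigma^{-2p}<\infty$ for $p<2ab/c^2$. Applying $(x+x'-1)^+\le(2x)^p+(2x')^{2p}$ to the drift and martingale parts gives the bound whenever $2ab/c^2>\max\{1,(q+1)/2\}$.

Finally, if $nh\ell^4\to0$, one may add to $U$ any adapted process with total variation $O_p(n)$. This allows unbounded volatility jumps that coincide with price jumps.
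\end{remark}

\subsection{Daily Devolatization under Leverage}

The pseudo-sample of BYZ is
\[
x_i^{\rm TV}=\sum_{s=1}^i\frac{\sum_{k=(s-1)M+1}^{sM}r_k\one\{|r_k|<\phi_h\}}{\big(\sum_{k=(s-1)M+1}^{sM}r_k^2\one\{|r_k|<\phi_h\}\big)^{1/2}},\qquad \phi_h=h^{\varpi},\quad \tfrac14\le\varpi<\tfrac12.
\]
Under leverage the numerator and denominator are correlated, and the resulting bias does not shrink with $h$.

\begin{proposition}\label{p1}
Let $\kappa=0$, $J=0$, $n\to\infty$, $nh\to0$, and $\sigma_t=1-b\sin^2(\pi t)\sin(W_t-W_{\lfloor t\rfloor})$. For every sufficiently small $b>0$, $x_n^{\rm TV}/n$ converges in probability to a positive constant.
\end{proposition}

\subsection{Recursive Standardization}

Choose $\gamma=\gamma_n\to\infty$ with $\gamma\le\log\min\{1/\beta_n,\log n\}$ for large $n$. The threshold $K$, the memory $m$ and the floor $\underline s$ are
\[
K=\gamma^2L_n,\qquad (m,\underline s)=\begin{cases}(\ell^2,\ 0)&\text{in cases I and II},\\ (\gamma^3K^2,\ \sqrt h/\gamma)&\text{in case III}.\end{cases}
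\]
Let $\chi(u)=u^2\wedge K^2$. Starting from $s_1=\sqrt h$, define
\begin{equation}\label{filter}
u_k=r_k/s_k,\qquad s_{k+1}^2=\max\Big\{s_k^2\exp\Big(\frac{\chi(u_k)-1}{m}\Big),\ \underline s^2\Big\}.
\end{equation}
We remove jumps with $\psi(u)=\sgn(u)\min\{|u|,(2K-|u|)^+\}$, a redescending function in the sense of Hampel (1974). The pseudo-sample is
\begin{equation}\label{pseudo}
x_0=0,\qquad x_i=\sqrt h\sum_{k=1}^{iM}\psi(u_k),\quad i=1,\dots,n.
\end{equation}
It can be computed in real time. Taking logarithms in \eqref{filter} gives, for any data,
\begin{equation}\label{tele}
\sum_{k=1}^l\chi(u_k)=l+m\log(s_{l+1}^2/s_1^2)-\sum_{k=1}^lf_k,
\end{equation}
where $0\le f_k\le1$ and $f_k=0$ unless the floor is active at step $k$.

\begin{theorem}\label{t1}
Under B1--B3 and $\kappa=0$, $\ n^{-1/2}x_{\lfloor n\tau\rfloor}\Rightarrow B_\tau$ in $D[0,1]$.
\end{theorem}

\section{Testing Explosiveness}

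We test $\kappa=0$ against $\kappa>0$ by applying the unit-variance Dickey--Fuller statistic of BYZ to \eqref{pseudo}. Fix $\tau_0\in(0,\tau_1)$. With $i=\lfloor n\tau\rfloor$ and $\bar x=(i-1)^{-1}\sum_{s=2}^ix_{s-1}$, let
\[
\mathrm{RSDF}_\tau=\frac{\sum_{s=2}^i\Delta x_s\,(x_{s-1}-\bar x)}{\{\sum_{s=2}^i(x_{s-1}-\bar x)^2\}^{1/2}},\qquad
\mathrm{RSPWY}=\sup_{\tau\in[\tau_0,1]}\mathrm{RSDF}_\tau .
\]

\begin{theorem}\label{t2}
Under B1--B3 and $\kappa=0$,
\[
\mathrm{RSPWY}\Rightarrow\sup_{\tau\in[\tau_0,1]}\frac{\int_0^\tau\widetilde B_r\,\dd B_r}{(\int_0^\tau\widetilde B_r^2\,\dd r)^{1/2}},\qquad \widetilde B_r=B_r-\frac1\tau\int_0^\tau B_u\,\dd u.
\]
\end{theorem}

The asymptotic critical values of PWY therefore apply. No continuity of $\sigma$ has been assumed. A weak form of continuity gives more: the pseudo-sample then recovers the infeasible series $x_i^*=\int_0^i\sigma_t^{-1}\dd y_t$, which uses the true volatility and the jump-free price.

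\begin{description}
\item[B4] $\displaystyle\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\int_0^nE\Big[1\wedge\sup_{u\in[0,n],\,|u-t|\le\delta}|\log(\sigma_u/\sigma_t)|\Big]\dd t=0$.
\end{description}

This holds whenever $\log\sigma$ is a fixed c\`adl\`ag process with stationary increments.

\begin{theorem}\label{t3}
Suppose B1--B4 hold and $\int_0^n(\kappa_ty_t/\sigma_t)^2\dd t=O_p(1)$. Then $\max_{i\le n}|x_i-x_i^*|=o_p(\sqrt n)$, and $\mathrm{RSPWY}$ differs by $o_p(1)$ from the same statistic computed from $x^*$.
\end{theorem}

\begin{remark}\label{power}
The theorem covers the null and local alternatives. If $\sigma\equiv1$ and $\kappa=c/n$, the limit in Theorem \ref{t2} holds with $B$ replaced by the solution of $\dd Y_r=c\one\{r>\tau_1\}Y_r\dd r+\dd B_r$, $Y_0=0$, whatever jumps satisfying B2 are present. As $c\to\infty$, $Y_r=e^{c(r-\tau_1)}(B_{\tau_1}+o_p(1))$ uniformly in $r\ge\tau_1$. The statistic at $\tau=1$ is then of order $\sqrt c\,|Y_1|$, so the limiting power tends to one.
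\end{remark}

\section{Necessity of the Sampling Condition}

When B3 fails, a null model can imitate a local drift so closely that no procedure can tell the two apart.

\begin{theorem}\label{t4}
Fix one of the cases I--III and $q\in(0,3]$. Suppose $n\to\infty$, $h\to0$ and $\liminf n(hL_n^2)^q>0$. For $c>0$, let $y^*$ be one of the following:
\begin{itemize}
\item[(i)] $y_t^*=W_t+ct/\sqrt n$;
\item[(ii)] when $q\le1$, the process $y$ in \eqref{model} with $y_0=0$, $\sigma\equiv1$ and $\kappa=c/n$.
\end{itemize}
For every $\eta>0$ there are compound Poisson processes $J^*$, independent of $W$ and satisfying B2, and null models $z$, satisfying B2 and the chosen case of B1, such that
\[
\limsup_{n\to\infty}d_{\rm TV}\Big(\mathcal L\big((z_{kh})_{k\le N}\big),\ \mathcal L\big((y^*_{kh}+J^*_{kh})_{k\le N}\big)\Big)\le\eta .
\]
The null volatility is continuous, bounded away from zero, and has bounded fourth moments. In cases I and II, $J^*=0$. In case II, $|\sigma_t-1|\le N^{-1/8}$. In (i), the null jumps are compound Poisson.
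\end{theorem}

If B3 fails, the theorem applies along a subsequence. For $q\le1$, part (ii) shows that a test with asymptotic level $\alpha$ along every sequence of null models has worst-case local power at most $\alpha$, however large $c$ is. Together with Remark \ref{power}, this makes B3 necessary and sufficient for the existence of a uniformly valid test with nontrivial local power.

Part (i) shows, for every $q\in(0,3]$, that without B3 no function $\hat x$ of the data satisfies both Theorem \ref{t1} and Theorem \ref{t3}. To see this, suppose $\hat x_n-W_n=o_p(\sqrt n)$ when $z=W+J^*$. By contiguity, $\hat x_n/\sqrt n\Rightarrow N(c,1)$ when $z=y^*+J^*$. For small $\eta$, its limit under the imitating null cannot be $N(0,1)$.

These are statements about uniform validity. They do not exclude weaker conditions for a particular fixed model.

\section{Real-time Monitoring}

As in PWY, we estimate the origination date by
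\[
\hat\tau_e=\inf\{\tau\in[\tau_0,1]:\mathrm{RSDF}_\tau>\mathrm{cv}_n\}.
\]
If $\mathrm{cv}_n\to\infty$, Theorem \ref{t2} shows that the probability of a false alarm tends to zero. Under the alternative we assume the following.

\begin{description}
\item[B5] $\kappa=O(1)$, $\kappa n/\ell\to\infty$, $\sup_tE\sigma_t^2\le C$, and $\kappa y_{i_1}^2\to\infty$ in probability.
\end{description}

The last requirement holds when $y_{i_1}$ has exact order $\sqrt n$, as in the analysis of BYZ. The requirements on $\kappa$ hold for $\kappa=c/n^\alpha$, $0\le\alpha<1$, provided $\ell=o(n^{1-\alpha})$.

\begin{theorem}\label{t5}
Under B1--B3 and B5, $\sup_{\tau_0\le\tau\le i_1/n}|\mathrm{RSDF}_\tau|=O_p(1)$, and for each $\tau\in(\tau_1,1]$,
\[
N^{-1/2}\,\mathrm{RSDF}_\tau\xrightarrow{p}\tau_1\Big\{\frac{3(\tau-\tau_1)}{\tau(\tau+3\tau_1)}\Big\}^{1/2}.
\]
Consequently, $\hat\tau_e\xrightarrow{p}\tau_1$ whenever $\mathrm{cv}_n\to\infty$ and $\mathrm{cv}_n=o(\sqrt N)$.
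\end{theorem}

\begin{remark}
Theorem 4 of BYZ assumes bounded volatility and $nh\log^2n\to0$, and they conjecture that moment conditions can replace boundedness. For our detector they can, and no sampling condition is added beyond B3 and $\ell=o(\kappa n)$.
\end{remark}

\section{Conclusion}

Recursive standardization extends the classical null limit of the PWY test to continuous-time models with leverage and infinitely active jumps. For each of three volatility classes, the condition linking time span and sampling interval cannot be weakened. Our results are asymptotic, and the tuning depends on the volatility class and on $q$. We have not studied finite-sample tuning or microstructure noise.

\section*{Appendix A: Lemmas}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout, $C$ is a generic constant, $n$ is large, and unmarked sums run over $1\le k\le N$. We write $E_k$ and $P_k$ for conditioning on $\mathcal F_{(k-1)h}$, and $\chi_k=\chi(u_k)$. Assumption B3 gives $n\le h^{-3}$ and $\log N\le4\ell$. Every fixed power of $\gamma$ is both $o(1/\beta_n)$ and $o(\log n)$. Hence
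\begin{equation}\label{rates}
K^2\le m,\qquad \gamma^2n(hK^2)^q\to0,\qquad \gamma mh\to0,\qquad \gamma m\ell=o(\sqrt N).
\end{equation}

Lemmas \ref{l1}--\ref{l3} assume B1--B3 and $\kappa=0$. We localize by replacing $\theta$ with $1$ once $\int_0^t\theta^4$ reaches a large multiple of $n$. This preserves B1 and B2 and changes the model on an event of arbitrarily small probability. We may therefore assume $\int_0^n\theta^4\le Cn$.

Call $k$ \emph{regular} if $o_k\le1$. Let $J'=J$ if $q>1$ and $J'=0$ otherwise. Let $F_k$ be the event that $J'$ has no jump in $I_k$, so that $P_k(F_k^c)\le Ch$. For $t\in I_k$ define
\begin{gather*}
\vartheta_t=\theta_t\exp\{(-1)\vee((U_t-U_{(k-1)h})\wedge1)\},\qquad \varepsilon_k=h^{-1/2}\int_{I_k}\vartheta\,\dd W,\qquad b_k^2=E_k\varepsilon_k^2,\\
v_k=\sqrt h\,e^{U_{(k-1)h}},\qquad \rho_k=\frac{v_k}{s_k},\qquad \zeta_k=\varepsilon_k+\frac{\Delta_kJ'}{v_k},\qquad j_k=\frac{r_k}{v_k}-\zeta_k .
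\end{gather*}
Thus $u_k=\rho_k(\zeta_k+j_k)$, and $\rho_k$ is $\mathcal F_{(k-1)h}$-measurable. By the local property of stochastic integrals, $\Delta_ky=v_k\varepsilon_k$ almost surely when $k$ is regular.

\begin{lemma}\label{l1}
We have $\sum E\varepsilon_k^4\le CN$, $\sum\one_{F_k^c}=O_p(n)$, and
\[
K\,\#\{k\text{ not regular}\}+\sum(|j_k|\wedge K)=o_p(\sqrt N/\gamma).
\]
\end{lemma}

\begin{proof}
The first bound follows from the Burkholder--Davis--Gundy (BDG) and Jensen inequalities, and the second from $P_k(F_k^c)\le Ch$. In case III all indices are regular. In the other cases an irregular index has $\omega_k\ge\ell^2-1\ge\gamma K$, and B1 applies.

For regular $k$, $j_k=0$ if $q>1$ and $j_k=\Delta_kJ/v_k$ if $q\le1$. In the latter case we use $x\wedge b\le b^q(x\wedge1)^{1-q}$ with $b=K\sqrt h\le1$. By B2,
\[
\sum_{k\text{ regular}}(|j_k|\wedge K)\le\frac e{\sqrt h}\sum_{t\le n}\big(|\Delta J_t|e^{-U_{t-}}\wedge K\sqrt h\big)=O_p\big(\sqrt N\{n(hK^2)^q\}^{1/2}\big).
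\]
Now apply \eqref{rates}.
\end{proof}

\begin{lemma}\label{l2}
In cases I and II let $R=R_1$ be the constant chosen in the proof. In case III let $R=\gamma$ and $R_1=2$. Put $\bar\rho_k=\rho_k\one\{\rho_k\le R\}$. Then
\begin{itemize}
\item[(a)] $\sum_{k:\rho_k>R}(1+\chi_k)=o_p(\sqrt N)$;
\item[(b)] $\sum|\chi_k-\bar\rho_k^2\varepsilon_k^2|=o_p(N/R)$;
\item[(c)] $\sum_{k:\rho_k>R_1}(1+\bar\rho_k^2b_k^2)=o_p(N)$;
\item[(d)] $\max_{k\le N+1}m|\log s_k^2|=o_p(N)$ and $\max_{l\le N}|\sum_{k\le l}\chi_k-l|=o_p(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In case III the floor gives $\rho_k\le\gamma$, so the sum is empty. In cases I and II we have $b_k\ge e^{-1}$ and $E_k\varepsilon_k^4\le Cb_k^4$, by conditional normality and by BDG respectively. Put $\iota_k=\one\{|\zeta_k|\ge1/6\}$. The Paley--Zygmund inequality and $P_k(F_k^c)\le Ch$ give $E_k\iota_k\ge c_1$ for a constant $c_1>0$.

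Let $\lambda=c_1/14$ and choose $A\ge1$ with $e^{-\lambda A}\le1/2$. Then $E_ke^{\lambda(7-A\iota_k)}\le e^{c_1/2}(1-c_1/2)\le1$. Hence, outside an event of probability at most $N^2e^{-2\lambda m}\to0$,
\begin{equation}\label{runs}
\sum_{k=a}^b(7-A\iota_k)\le2m\quad\text{for all }1\le a\le b\le N.
\end{equation}
Define
\[
R_0=12\sqrt A,\qquad R=R_0e^{3/2},\qquad Q_k=m\log(\rho_k^2/R_0^2),
\]
and let $w_0=Q_1^+$ and $w_k=2\omega_k+A\one\{|j_k|>1/12\}$. Since $w_0=O_p(m)$, B1 and Lemma \ref{l1} give $\sum_{k=0}^Nw_k=o_p(\sqrt N)$.

By \eqref{filter}, $Q_{k+1}-Q_k\le3-\chi_k+2\omega_k$. If $Q_k\ge0$, then $\chi_k\ge A\iota_k-A\one\{|j_k|>1/12\}$, and so
\[
Q_{k+1}-Q_k\le-\tfrac12(1+\chi_k)+\tfrac12(7-A\iota_k)+w_k .
\]
Let $\{a,\dots,b\}\subset\{1,\dots,N\}$ be a maximal run of indices with $Q_k\ge0$, and put $w^*=\sum_{k=a-1}^bw_k$. Since $Q_a\le3+w_{a-1}$, summation and \eqref{runs} give
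\begin{equation}\label{exc}
Q_k+\tfrac12\sum_{i=a}^{k-1}(1+\chi_i)\le2m+w^*,\qquad a\le k\le b+1.
\end{equation}
If the run contains an index with $\rho_k>R$, that is $Q_k>3m$, then $w^*>m$. Taking $k=b$ in \eqref{exc} and using $1+\chi_b\le2m$, we get $\sum_{i=a}^b(1+\chi_i)\le8w^*$. The sets $\{a-1,\dots,b\}$ of different runs are disjoint, so (a) follows. Inequality \eqref{exc} also gives
\begin{equation}\label{Qmax}
\max_{k\le N+1}Q_k^+=o_p(\sqrt N).
\end{equation}

(b) If $\rho_k\le R$, then
\[
|\chi_k-\rho_k^2\varepsilon_k^2|\le2KR(|j_k|\wedge K)+K^2\one_{F_k^c}+R^4K^{-2}\varepsilon_k^4 .
\]
Sum over $k$ and use Lemma \ref{l1}, \eqref{rates} and $R^5/K^2\to0$. Part (a) handles the other indices.

(c) In cases I and II this follows from (a). In case III put $D_k=\log\rho_k^2$. Then $D_1\le0$, $D_k\le2\log\gamma$, and $D_{k+1}\le D_k+(1-\chi_k)/m$. Hence $(D_{k+1}^+)^2\le\{D_k^++(1-\chi_k)/m\}^2$. By (b), $\sum\chi_k=O_p(\gamma^2N)$, so summation gives
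\[
2\sum D_k^+(\chi_k-1)\le m^{-1}\sum(1+K^2\chi_k)=O_p(N/\gamma).
\]
On the left, replacing $\chi_k$ by $\rho_k^2\varepsilon_k^2$ costs $o_p(N)$, by (b). Replacing $\varepsilon_k^2$ by $b_k^2$ then costs a martingale of order $O_p(\gamma^3\sqrt N)$. Since $b_k\ge1$, the terms $D_k^+(\rho_k^2b_k^2-1)$ are nonnegative, and their sum is $o_p(N)$. When $\rho_k>2$ the term is at least $(1+\rho_k^2b_k^2)/2$.

(d) In cases I and II, $m\log(s_k^2/h)=2mU_{(k-1)h}-Q_k-m\log R_0^2$. This is at least $-o_p(N)$, uniformly in $k$, by \eqref{Qmax} and $mn=o(N)$. In case III the floor gives the same bound.

For the upper bound put $S=N\sqrt h\exp(\sup_{t\le n}|U_t|)$. The quantity $m\log s_k^2$ rises by at most $K^2$ in one step, and does not rise when $|r_k|\le S\le s_k$. Thus
\begin{equation}\label{upper}
\max_{k\le N+1}m\log s_k^2\le m\log S^2+K^2\big(1+\#\{k:|r_k|>S\}\big).
\end{equation}
If $|r_k|>S$, then $F_k^c$ occurs, or $|j_k|>K$, or $|\varepsilon_k|>N/2$. By Lemma \ref{l1} the count is $O_p(n+\sqrt N)$, so the right side is $o_p(N)$ by \eqref{rates}.

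The floor can be active only in case III, at indices with $\rho_k>c_0\gamma e^{-1/2}>2$. So $\sum f_k=o_p(N)$ by (c), and \eqref{tele} completes the proof.
\end{proof}

\begin{lemma}\label{l3}
Let $g_t=\bar\rho_k\vartheta_t$ for $t\in I_k$, and $X_t=\int_0^tg\,\dd W$. Then
\[
\max_{i\le n}|x_i-X_i|=o_p(\sqrt n),\quad \sup_{t\le n}|\langle X\rangle_t-t|=o_p(n),\quad \max_{i\le n}\Big|\sum_{s\le i}(\Delta x_s)^2-i\Big|=o_p(n).
\]
\end{lemma}

\begin{proof}
Put $d_k=\psi(\bar\rho_k\zeta_k)-\bar\rho_k\varepsilon_k$. Then
\begin{equation}\label{dec}
x_i-X_i=\sqrt h\sum_{k\le iM}\big[\{\psi(u_k)-\psi(\bar\rho_k\zeta_k)\}+E_kd_k+(d_k-E_kd_k)\big].
\end{equation}
The function $\psi$ is 1-Lipschitz and $\psi^2\le\chi$. Lemmas \ref{l1} and \ref{l2}(a) therefore give
\[
\sum|\psi(u_k)-\psi(\bar\rho_k\zeta_k)|=o_p(\sqrt N).
\]
Also $|d_k|\le2K\one_{F_k^c}+R^2\varepsilon_k^2/K$, so $\sum Ed_k^2=o(N)$. The next two steps show that
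\begin{equation}\label{bias}
\sum|E_kd_k|=\sum|E_k\psi(\bar\rho_k\zeta_k)|=o_p(\sqrt N).
\end{equation}

\emph{Step 1: the contribution of $F_k$.} A Brownian motion and a compound Poisson process with respect to the same filtration are independent. In case I, $\varepsilon_k$ is therefore conditionally centered normal and independent of the increments of $J'$ on $I_k$. Since $\psi$ is odd, $E_k[\psi(\bar\rho_k\varepsilon_k)\one_{F_k}]=0$.

In cases II and III, let $\lambda$ be the intensity of $J'$. On $I_k$ the process
\[
e^{\lambda(t-(k-1)h)}\one\{J'\text{ has no jump in }((k-1)h,t]\}
\]
is a bounded martingale of finite variation, so it is orthogonal to continuous martingales. Thus $E_k[\varepsilon_k\one_{F_k}]=0$, and
\[
|E_k[\psi(\bar\rho_k\varepsilon_k)\one_{F_k}]|\le T_k:=E_k[R|\varepsilon_k|\one\{R|\varepsilon_k|>K\}].
\]
In case II the exponential martingale inequality gives $T_k\le Ce^{-K^2/C}=o(1/N)$. In case III, $\sum T_k\le R^4K^{-3}\sum E_k\varepsilon_k^4=O_p(\sqrt N/\gamma^2)$. This proves \eqref{bias} for $q\le1$.

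\emph{Step 2: the contribution of $F_k^c$ when $q>1$.} We first show that $\sum s_k^2=O_p(n)$. From \eqref{filter} and $e^x\le1+2x$ on $[0,1]$,
\[
s_{k+1}^2\le e^{-1/m}s_k^2+\frac2m\big\{(\Delta_ky)^2+K^2s_k^2\one_{F_k^c}\big\}+\frac hm ,
\]
where $h/m$ accounts for the floor. Let $T$ be the time at which $\int_0^t\sigma^2$ reaches $An$, let $y^T$ be $y$ stopped at $T$, and put $S_k=E[s_k^2\one\{(k-1)h<T\}]$. Since $K^2h\to0$,
\[
S_{k+1}\le\Big(1-\frac1{2m}\Big)S_k+\frac{2E(\Delta_ky^T)^2+h}{m}.
\]
Hence $\sum S_k\le2mh+(4A+2)n$. The claim follows because $P(T\le n)$ is small for large $A$.

Separating one jump from several, B2 gives $P_k(F_k^c,\,|\Delta_kJ|\le b)\le Ch(b^{q-1}+h)$. Moreover $\psi(\bar\rho_k\zeta_k)\neq0$ forces $|\Delta_kJ|\le2Ks_k+v_k|\varepsilon_k|$. In cases II and III, it therefore forces $|\Delta_kJ|\le3Ks_k$ or $R|\varepsilon_k|>K$. In case I we use conditional independence and $q-1\le2$. With $T_k=0$ in case I, we obtain in all cases
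\[
|E_k[\psi(\bar\rho_k\zeta_k)\one_{F_k^c}]|\le T_k+K\one\{k\text{ not regular}\}+CKh\Big\{h+\Big(K^2s_k^2+\int_{I_k}\sigma^2\dd t\Big)^{(q-1)/2}\Big\}.
\]
By Jensen's inequality, the last term sums to
\[
O_p\big(\sqrt N\,[\{nh^3K^2\}^{1/2}+\{n(hK^2)^q\}^{1/2}]\big)=o_p(\sqrt N),
\]
since $q\le3$. This proves \eqref{bias}.

\emph{Step 3: conclusion.} By \eqref{dec}, $x-X$ is the sum of a process with total variation $o_p(\sqrt n)$ and a martingale with second moment $o(n)$. This gives the first assertion, and also $\sum_{i\le n}(\Delta x_i-\Delta X_i)^2=o_p(n)$.

Along any grid of mesh at most one, the realized variance of $X$ minus $\langle X\rangle$ is a martingale. By BDG its second moment is at most $CE\int_0^ng^4\le CR^4n=o(n^2)$. On the grid of mesh $h$ the realized variance is $h\sum_{k\le l}\bar\rho_k^2\varepsilon_k^2$, so Lemma \ref{l2}(b) and (d) give the second assertion. The grid of mesh one then gives the third.
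\end{proof}

The last lemma shows how leverage conceals jumps. Let $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$ be the squared Hellinger distance and $\varphi$ the standard normal density.

\begin{lemma}\label{l4}
Fix $A$. Let $0\le\delta\le A/\sqrt N$, $\mu>0$ and $p=\delta/\mu$, and let $\Pi$ be a Poisson$(p)$ variable independent of $W$. The following hold uniformly in $\delta$.
\begin{itemize}
\item[(a)] For fixed $\mu\le1$, $H^2(\mathcal L(W_1+\mu\Pi),N(\delta,1))\le C\delta^2\mu^2+O(N^{-3/2})$, with $C$ absolute.
\item[(b)] There is an absolute constant $c_*>0$ such that, if $1\le\mu^2\le c_*\log N$, some continuous $W$-adapted process $\bar a$ with values in $[-N^{-1/8},0]$, vanishing outside $[1/4,1/2]$, satisfies
\[
H^2\Big(\mathcal L\Big(\int_0^1(1+\bar a_t)\dd W_t+\mu\Pi\Big),N(\delta,1)\Big)=O(N^{-3/2}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $\Pi$ by $\Pi'=\Pi\wedge2$ costs $O(p^3)=O(N^{-3/2})$. Let $\|f\|^2=\int f(x)^2e^{3x^2/5}\dd x$. Bounding $H^2$ by the chi-square distance gives $H^2(f,\varphi(\cdot-\delta))\le C\|f-\varphi(\cdot-\delta)\|^2$.

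(a) The density of $W_1+\mu\Pi'$ differs from $\varphi(\cdot-\delta)$ by $p\{\varphi(\cdot-\mu)-\varphi+\mu\varphi'\}$, up to a term of norm $O(p^2)$. The expression in braces has norm at most $C\mu^2$.

(b) Fix a continuous probability density $\omega$ supported on $[1/4,1/2]$, and set
\[
a_t=-p\,\omega(t)\int_0^\mu(\mu-v)\exp\Big(\frac{vW_t}t-\frac{v^2}{2t}\Big)\dd v,\qquad \bar a_t=a_t\vee(-N^{-1/8}).
\]
Put $V=W_{1/2}$, $\xi=\int_0^1\bar a\,\dd W$ and $\xi^0=\int_0^1a\,\dd W$. We have $Ea_t^4\le Cp^4e^{C\mu^2}$ and $|a-\bar a|\le N^{1/8}a^2$. Hence
\begin{equation}\label{xi}
E\xi^4\le Cp^4e^{C\mu^2},\qquad E(\xi-\xi^0)^2\le CN^{1/4}p^4e^{C\mu^2}.
\end{equation}
Let $\Lambda(w)$ be the $N(w,1/2)$ density. Since $W_1-W_{1/2}$ is independent of $(V,\xi,\Pi')$, the density of interest is $f=E\Lambda(V+\xi+\mu\Pi')$.

A Gaussian integral bounds the derivatives of $\Lambda$ in $w$:
\[
\|\Lambda^{(i)}(w)\|^2\le C(1+|w|)^{2i}e^{6w^2/7}\le Ce^{0.9w^2},\qquad i=0,1,2.
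\]
For $s\in[0,1]$, $V+s\xi$ is the terminal value of a continuous martingale with quadratic variation at most $1/2$. Thus $Ee^{0.95(V+s\xi)^2}\le C$, and $E\|\Lambda^{(i)}(V+s\xi+x)\|^2\le Ce^{C\mu^2}$ for $|x|\le2\mu$. Taylor's formula, the Cauchy--Schwarz inequality and \eqref{xi} now yield
\begin{equation}\label{expand}
f=\varphi+E[\xi^0\Lambda'(V)]+p\{\varphi(\cdot-\mu)-\varphi\}+f_0,\qquad\|f_0\|\le CN^{1/8}p^2e^{C\mu^2}.
\end{equation}
The martingale representation of $\Lambda'(V)$ and It\^o's isometry give $E[\xi^0\Lambda'(V)]=\int_0^{1/2}E[a_t\Lambda''(V)]\dd t$. The exponential factor in $a_t$ is a likelihood ratio that shifts the mean of $V$ by $v$. Therefore
\[
E[\xi^0\Lambda'(V)]=-p\int_0^\mu(\mu-v)\varphi''(\cdot-v)\dd v=-p\{\varphi(\cdot-\mu)-\varphi+\mu\varphi'\}.
\]
So \eqref{expand} reduces to $f=\varphi-\delta\varphi'+f_0$. Finally, $\|\varphi-\delta\varphi'-\varphi(\cdot-\delta)\|=O(\delta^2)$, and $\|f_0\|^2=O(N^{-7/4}e^{2C\mu^2})=O(N^{-3/2})$ if $c_*$ is small enough.
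\end{proof}

\section*{Appendix B: Proof of Theorems}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

\begin{proof}[Proof of Proposition \ref{p1}]
Take $b\le1/2$. By the exponential martingale inequality, with probability tending to one no return is truncated. The untruncated daily ratios are i.i.d.\ copies of $G_h=(y_1-y_0)/\sqrt{\mathrm{RV}}$, where $\mathrm{RV}=\sum_{k\le M}r_k^2$. We have $G_h^2\le M$ and $E(\mathrm{RV}-\int_0^1\sigma^2)^2=O(h)$. Thus
\[
EG_h^2\le8E(y_1-y_0)^2+MP(\mathrm{RV}<1/8)=O(1).
\]
Also $G_h\to G=\int_0^1\sigma\dd W/(\int_0^1\sigma^2)^{1/2}$ in probability. Hence $x_n^{\rm TV}/n\to EG$ in probability. With $a_t=\sin^2(\pi t)\sin W_t$, we have $(\int_0^1\sigma^2)^{-1/2}=1+b\int_0^1a+O(b^2)$ uniformly. Therefore, for small $b$,
\[
EG=b\int_0^1E[W_1a_t]\,\dd t+O(b^2)=b\int_0^1\sin^2(\pi t)\,te^{-t/2}\dd t+O(b^2)>0 .\qedhere
\]
\end{proof}

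\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By Lemma \ref{l3}, the quadratic variation of the continuous martingale $n^{-1/2}X_{n\tau}$ converges uniformly to $\tau$ in probability. The Dambis--Dubins--Schwarz theorem gives $n^{-1/2}X_{n\tau}\Rightarrow B_\tau$. The first assertion of Lemma \ref{l3} then proves Theorem \ref{t1}.

The numerator of $\mathrm{RSDF}_\tau$ equals
\begin{equation}\label{num}
\tfrac12\Big\{x_i^2-x_1^2-\sum_{s=2}^i(\Delta x_s)^2\Big\}-(x_i-x_1)\bar x .
\end{equation}
Divided by $n$, it converges as a process on $[\tau_0,1]$ to
\[
\tfrac12(B_\tau^2-\tau)-\frac{B_\tau}{\tau}\int_0^\tau B_u\,\dd u=\int_0^\tau\widetilde B\,\dd B .
\]
Jointly, the denominator divided by $n$ converges to $(\int_0^\tau\widetilde B^2)^{1/2}$, which is almost surely bounded away from zero on $[\tau_0,1]$. The continuous mapping theorem gives Theorem \ref{t2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
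\emph{The null.} Here $x^*=W$. By Lemma \ref{l3} and Lenglart's inequality, the first assertion follows from
\begin{equation}\label{gone}
\int_0^n(g_t-1)^2\dd t=o_p(n).
\end{equation}
In proving \eqref{gone}, we intersect all events with the event that the localization is inactive, so that B4 is available.

Fix $\eta\in(0,1)$ and $A>1$. Draw $k_0$ uniformly from $\{1,\dots,N-\lceil Am\rceil\}$, independently of everything else. Put $k_1=k_0+\lceil Am\rceil$ and $\bar\sigma=\sigma_{(k_0-1)h}$. Since $mh\to0$, B4 gives $\sigma_t/\bar\sigma\to1$ in probability, uniformly on $[(k_0-1)h,k_1h]$.

Since $m(n+\sqrt N)=o(N)$, Lemmas \ref{l1} and \ref{l2}(c) show that the following hold with probability tending to one: $\rho_{k_0}\le R_1$; every $k\in[k_0,k_1]$ is regular and has no jump of $J'$; and $\sum_{k=k_0}^{k_1}|j_k|\le1$. Using $v_k\le\sigma_{(k-1)h}\sqrt h$ and Lenglart's inequality, we obtain
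\[
\sum_{k=k_0}^{k_1}\Big(\frac{r_k}{\bar\sigma\sqrt h}-\frac{\Delta_kW}{\sqrt h}\Big)^2=o_p(m).
\]
Let $\chi_k'=\chi(e^{\eta/2}r_k/(\bar\sigma\sqrt h))$. The function $\sqrt\chi$ is 1-Lipschitz and $K\to\infty$. By the law of large numbers, sums of $\chi_k'-e^\eta$ over subintervals of $[k_0,k_1]$ are therefore uniformly $o_p(m)$.

Put $D_k=\log(\bar\sigma^2h/s_k^2)$. Then $D_{k+1}\le D_k+(1-\chi_k)/m$, and $\chi_k\ge\chi_k'$ whenever $D_k\ge\eta$. Sum from the last index in the window with $D_k<\eta$, or from $k_0$ if there is none. This gives
\[
D_{k_1}\le\max\{\eta,\ D_{k_0}-A\eta\}+o_p(1).
\]
Now $e^{D_{k_0}}=\rho_{k_0}^2\theta_{(k_0-1)h}^2$, and with probability tending to one $\theta_{(k_0-1)h}\le2e\,\theta_t$ for all $t\in I_{k_0}$. Since $\int_0^n\theta^4\le Cn$, we have $\limsup P(D_{k_0}>A\eta)\le Ce^{-2A\eta}$.

On a regular interval, $g_t^2\le\sigma_t^2h/s_k^2$. Letting $A\to\infty$, we conclude that $\mathcal T=\{t\le n:g_t^2>e^{2\eta}\}$ has Lebesgue measure $o_p(n)$. Moreover,
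\[
\int_{\mathcal T}g^2\le\sum_{k:\rho_k>R_1}\int_{I_k}g^2+C\int_{\mathcal T}\theta^2=o_p(n).
\]
Here the first term is handled by Lemma \ref{l2}(c) and Lenglart's inequality, and the second by Cauchy--Schwarz. As $\eta$ is arbitrary, $\int_0^n(g^2-1)^+=o_p(n)$. Lemma \ref{l3} gives $\int_0^n(g^2-1)=o_p(n)$, so $\int_0^n|g^2-1|=o_p(n)$. This implies \eqref{gone}. The assertion about the statistic follows from \eqref{num} and Lemma \ref{l3}.

\emph{Local alternatives.} Let $\lambda_t$ equal $\kappa_ty_t/\sigma_t$ until $\int_0^t\lambda^2$ reaches $A$, and zero afterwards. Define
\[
\frac{\dd Q}{\dd P}=\exp\Big(-\int_0^n\lambda\,\dd W-\frac12\int_0^n\lambda^2\dd t\Big).
\]
The likelihood ratios in both directions have second moments at most $e^A$, so $P$ and $Q$ are mutually contiguous. Under $Q$, $W^A_t=W_t+\int_0^t\lambda$ is a Brownian motion. The jump compensator is unchanged because the density process is continuous. Thus $y_0+\int\sigma\,\dd W^A+J$ is a null model under $Q$ that satisfies B1--B4. The assertions hold for it under $Q$, and hence under $P$. With probability arbitrarily close to one for large $A$, this process equals $z$ on $[0,n]$ and $W^A_i=x^*_i$ for all $i$.
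\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
\emph{Reduction to a Gaussian chain.} Consider
\[
Y_0=0,\qquad Y_k=Y_{k-1}+\sqrt h(\delta_k+Z_k),\qquad |\delta_k|\le A/\sqrt N,
\]
with $Z_k$ i.i.d.\ standard normal. In (i), take $A=c$ and $\delta_k=c/\sqrt N$. Then $(Y_k)$ has the law of $(y^*_{kh})$.

In (ii), take $\delta_k=h^{-1/2}(e^{\kappa h}-1)Y_{k-1}\one\{kh>i_1\}$, replaced by zero if its modulus exceeds $A/\sqrt N$. The conditional variance of $\Delta_ky^*/\sqrt h$ is $1+O(1/N)$, and replacing it by one costs $O(N^{-2})$ in $H^2$ per step. If the transition laws of two chains are uniformly within $\epsilon$ in $H^2$, their $N$-step laws are within $N\epsilon$; this follows by bounding the Hellinger affinity one step at a time. Also $d_{\rm TV}\le H$. Since $\sup_{t\le n}|y_t^*|=O_p(\sqrt n)$, we can fix $A$ so large that the laws of $(Y_k)$ and $(y^*_{kh})$ are eventually within $\eta/2$ in total variation.

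It remains to imitate $Y$. Take $\mu$ to be a small constant in case I, $\mu=\sqrt{c_*\ell}$ in case II, and $\mu=N^{1/6}$ in case III. Write
\[
p_k=|\delta_k|/\mu\le\bar p:=A/(\mu\sqrt N),\qquad b=\mu\sqrt h,
\]
and let $e_k\in\{-1,1\}$ be the sign of $\delta_k$, with $e_k=1$ if $\delta_k=0$.

\emph{Cases I and II.} Compute $\delta_k$ from $z_{(k-1)h}$ in place of $Y_{k-1}$. On $I_k$, let $J$ have jumps of size $e_kb$ at intensity $p_k/h$. In case I take $\sigma=1$. In case II take $\sigma=1+\bar a$, where $\bar a$ is the process of Lemma \ref{l4}(b) for $|\delta_k|$, built from the rescaled increments of $e_kW$ on $I_k$. This $\sigma$ is continuous and satisfies case II with $U\equiv-\log2$.

By Lemma \ref{l4}, the squared Hellinger distance between the laws of $(z_{kh})$ and $(Y_k)$ is at most $CA^2\mu^2+o(1)$ in case I, and is $o(1)$ in case II. In case I we choose $\mu$ so that $CA^2\mu^2<\eta^2/4$.

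\emph{Case III.} Let $J^*$ have jumps of sizes $b$ and $-b$, each at intensity $\bar p/h$. In the null model, some of these jumps will be produced by the continuous martingale. Rescale $I_k$ to $[0,1]$ and take fresh independent Brownian motions $Z$ and $Z'$. Let
\[
\dd\pi_t=\varsigma_t\,\dd Z'_t,\qquad \varsigma_t^2=\frac{2t}{1-t}\,\pi_t(1-\pi_t),\qquad \pi_0=p_k .
\]
This is a Wright--Fisher diffusion run for infinite intrinsic time. It is absorbed at $0$ or $1$ before $t=1$, so $\pi_1$ is Bernoulli$(p_k)$. The process $\varsigma$ is continuous and vanishes at both ends of the interval. It\^o's formula gives $E_k\pi_t(1-\pi_t)=p_k(1-p_k)e^{2t}(1-t)^2$, whence $E_k\varsigma_t^4\le e^2\bar p$.

Let the continuous part of $z$ move on $I_k$ as $\sqrt h\{Z_t+e_k\mu(p_k-\pi_t)\}$. Update the latent chain $Y$ using the terminal value of $Z$ as $Z_k$. By L\'evy's characterization, the continuous part has the form $\int\sigma\,\dd W$, with
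\[
\sigma^2=1+\mu^2\varsigma^2,\qquad E\sigma_t^4\le2+2e^2\mu^4\bar p=2+2e^2A .
\]
Conditionally independently of $Z$ and $Z'$, let $J$ have jumps $e_kb$ at intensity $\bar p/h$ and jumps $-e_kb$ at intensity $(\bar p-p_k)/h$. Then
\[
r_k=(Y_k-Y_{k-1})-e_kb\,\pi_1+\Delta_kJ .
\]
If each Bernoulli$(p_k)$ variable is replaced by a Poisson$(p_k)$ variable, the last two terms become the increments of a copy of $J^*$ that is independent of $Y$. The replacement costs at most $N\bar p^2=A^2/\mu^2\to0$ in total variation.

\emph{Verification of B2.} In all cases the jumps have modulus $b$ and total intensity at most $2\bar p/h=2A/(\sqrt n\,b)$. By hypothesis $\sqrt n\,b^q$ is bounded away from zero, so the intensity is at most $Cb^{q-1}$. For $q\le1$ this gives B2 on taking expectations. For $q>1$ we are in (i), where the intensities are constant. They are bounded by $C$ if $b\le1$ and by $2A$ otherwise, so B2 holds again.
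\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
The null model $y_0+\int\sigma\,\dd W+J$ coincides with $z$ up to time $i_1$. This gives the first assertion, and $\max_{i\le i_1}|x_i|=O_p(\sqrt n)$. With $k_1=i_1M$, Lemma \ref{l2}(d) also gives $m|\log s_{k_1+1}^2|=o_p(N)$.

For $t\ge i_1$,
\[
y_t=e^{\kappa(t-i_1)}\Big\{y_{i_1}+\int_{i_1}^te^{-\kappa(u-i_1)}\sigma_u\dd W_u\Big\}.
\]
By Doob's inequality and B5, the integral is uniformly $O_p(\kappa^{-1/2})=o_p(|y_{i_1}|)$. The drift part of $r_k$ is therefore $\bar r_k(1+o_p(1))$, uniformly in $k>k_1$, where $\bar r_k=\kappa hy_{i_1}e^{\kappa(kh-i_1)}$. The martingale part is uniformly $O_p(\sqrt n)$.

Call $k$ \emph{exceptional} if $|\Delta_kJ|>\sqrt n$. In the notation of the null model, such an index is irregular, or has a jump of $J'$, or has $|j_k|>1$, or has $v_k>\sqrt n$. Since $E\sum v_k^2\le Cn$, Lemma \ref{l1} shows that there are $O_p(n+\sqrt N)=o_p(N/m)$ exceptional indices.

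Let $k_2=k_1+\lceil5\ell/(\kappa h)\rceil=k_1+o(N)$. With probability tending to one, $|\bar r_{k_2}|\ge\sqrt\kappa\,h^{-4}\ge\sqrt n/h$. Also $\log|\bar r_{k_2}|=O_p(\ell)$. Hence, at nonexceptional indices, $r_k/\bar r_k\to1$ uniformly for $k\ge k_2$, and $|r_k|\le2|\bar r_{k_2}|$ for $k_1<k<k_2$. The quantity $m\log s_k^2$ falls by at most one per step, and the argument for \eqref{upper} bounds its rise. So $m|\log s_{k_2}^2|=o_p(N)$.

Put $D_k=\log(\bar r_k^2/s_k^2)$, so that $m|D_{k_2}|=o_p(N)$. At a nonexceptional $k\ge k_2$ the floor is inactive and $D_{k+1}=\Phi_k(D_k)$, where
\[
\Phi_k(D)=D+2\kappa h-m^{-1}\big\{\min(e^Dr_k^2/\bar r_k^2,\,K^2)-1\big\}.
\]
This map is nondecreasing because $K^2\le m$. Fix $\eta\in(0,1)$. Since $\kappa hm\to0$, with probability tending to one every such $k$ satisfies
\[
\Phi_k(D)\le D-\frac\eta{4m}\ \text{ for }D\ge\eta,\qquad \Phi_k(D)\ge D+\frac\eta{4m}\ \text{ for }D\le-\eta .
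\]
So $(|D_k|-\eta)^+$ does not rise at a nonexceptional step, and it falls by at least $\eta/(4m)$ if $|D_k|>2\eta$. At an exceptional step it rises by at most $2$. Consequently
\[
\#\{k\ge k_2:|D_k|>2\eta\}=o_p(N),\qquad m|D_{N+1}|=o_p(N).
\]
Since $\log\bar r_{N+1}^2=O_p(n+\ell)$, identity \eqref{tele} gives $\sum\psi(u_k)^2\le\sum\chi_k=O_p(N)$.

We have shown that $|\psi(u_k)-\sgn(y_{i_1})|\le C\eta$ for all but $o_p(N)$ indices $k>k_1$. By Cauchy--Schwarz, the remaining indices contribute $o_p(N)$ to $\sum|\psi(u_k)|$, and $\sum_i(\Delta x_i)^2\le\sum\psi(u_k)^2=o_p(n^2M)$. As $\eta$ is arbitrary,
\[
\sup_{\tau\le1}\Big|\frac{x_{\lfloor n\tau\rfloor}}{n\sqrt M}-\sgn(y_{i_1})(\tau-\tau_1)^+\Big|\xrightarrow{p}0 .
\]
Let $d=\tau-\tau_1>0$. The numerator \eqref{num}, divided by $n^2M$, converges to $d^2\tau_1/(2\tau)$. The squared denominator, divided by $n^3M$, converges to $d^3/3-d^4/(4\tau)$. This gives the stated limit. With probability tending to one, the detector thus stays below $\mathrm{cv}_n$ up to $i_1/n$ and exceeds it at any fixed $\tau>\tau_1$. Hence $\hat\tau_e\xrightarrow{p}\tau_1$.
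\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andersen, T. G., T. Bollerslev, and D. Dobrev (2007). No-arbitrage semi-martingale restrictions for continuous-time volatility models subject to leverage effects, jumps and i.i.d.\ noise: Theory and testable distributional implications. \emph{Journal of Econometrics} 138, 125--180.
\item Andersen, T. G., V. Todorov, and B. Zhou (2025). Real-time detection of local no-arbitrage violations. \emph{Quantitative Economics} 16, 459--495.
\item Beare, B. K. (2018). Unit root testing with unstable volatility. \emph{Journal of Time Series Analysis} 39, 816--835.
\item Boswijk, H. P., J. Yu, and Y. Zu (2024). Testing for explosiveness in financial asset prices using high-frequency volatility. arXiv:2405.02087, revised version.
\item Creal, D., S. J. Koopman, and A. Lucas (2013). Generalized autoregressive score models with applications. \emph{Journal of Applied Econometrics} 28, 777--795.
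\item Gibbs, I. and E. Cand\`es (2021). Adaptive conformal inference under distribution shift. \emph{Advances in Neural Information Processing Systems} 34.
\item Gloter, A., D. Loukianova, and H. Mai (2018). Jump filtering and efficient drift estimation for L\'evy-driven SDEs. \emph{Annals of Statistics} 46, 1445--1480.
\item Hampel, F. R. (1974). The influence curve and its role in robust estimation. \emph{Journal of the American Statistical Association} 69, 383--393.
\item Harvey, A. C. (2013). \emph{Dynamic Models for Volatility and Heavy Tails}. Cambridge University Press.
\item Harvey, D. I., S. J. Leybourne, R. Sollis, and A. M. R. Taylor (2016). Tests for explosive financial bubbles in the presence of non-stationary volatility. \emph{Journal of Empirical Finance} 38, 548--574.
\item Harvey, D. I., S. J. Leybourne, A. M. R. Taylor, and Y. Zu (2024). A new heteroskedasticity-robust test for explosive bubbles. \emph{Journal of Time Series Analysis}, doi:10.1111/jtsa.12784.
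\item Jacod, J. and M. Rei\ss\ (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. \emph{Annals of Statistics} 42, 1131--1144.
\item Kurozumi, E., A. Skrobotov, and A. Tsarev (2020). Time-transformed test for the explosive bubbles under non-stationary volatility. arXiv:2012.13937.
\item Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. \emph{Scandinavian Journal of Statistics} 36, 270--296.
\item Phillips, P. C. B., Y. Wu, and J. Yu (2011). Explosive behavior in the 1990s NASDAQ: When did exuberance escalate asset values? \emph{International Economic Review} 52, 201--226.
\item Sarkar, A. and M. T. Wells (2026). Is there an AI bubble? Robust date-stamping for periods of exuberance. arXiv:2604.12062.
\item Todorov, V. and G. Tauchen (2014). Limit theorems for the empirical distribution function of scaled increments of It\^o semimartingales at high frequencies. \emph{Annals of Applied Probability} 24, 1850--1888.
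\end{list}

\end{document}
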